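# Perturbative Thermalization and Jet Quenching in a Boost-Invariant Gluon Gas

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when a weakly coupled, boost-invariant gas of gluons ends up obeying Bjorken hydrodynamics. The gas is described by the nonlinear kinetic equation of the "bottom-up" scenario, with small-angle scattering, infrared-regulated collinear splitting and merging, and full Bose enhancement. Let the initial spectrum fall off as $1/k_T^{\,n}$. For $n>10/3$, which includes the perturbative value $n=4$, we prove that every global solution thermalizes, however weak the coupling and however far from equilibrium it starts. The energy density scales as $1/\tau^{4/3}$, the distribution converges to the Bose–Einstein one, and the deficit of longitudinal pressure decays within a time bounded by a power of $1/\alpha_s$. For $3<n<10/3$ we prove that no solution with a bounded Debye mass reaches Bjorken scaling. In this kinetic theory the obstacle to thermalization is therefore an excess of unquenched jets, and it is absent for perturbative initial conditions.

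## 1 Introduction

Ideal Bjorken hydrodynamics [1] gives the energy density $\epsilon\sim\tau^{-4/3}$, whereas free streaming gives $\epsilon\sim\tau^{-1}$. Kovchegov [2,3] argued that perturbative interactions cannot turn the second behavior into the first, even when summed to all orders. Two physical reasons were offered in [3]. A perturbative Bjorken plasma never decouples, while Feynman diagrams end in free particles. Also, hydrodynamics and QCD have different zero-coupling limits. It was suggested that the true scaling could be $\epsilon\sim\tau^{-1-\Delta\exp(-c/\alpha_s)}$.

The evidence from kinetic theory points the other way. Building on [4], the "bottom-up" scenario [5] gives a parametric estimate $\alpha_s^{-13/5}/Q_s$ for the thermalization time. Numerical solutions [7] of the effective kinetic theory of QCD [6] reach hydrodynamics for the couplings and initial conditions that have been tried (see [8] for a review). The equation of [5] has also been solved numerically without expansion [9].

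Analytic results are more limited. They rely on the relaxation time approximation [10], which builds the approach to equilibrium into the collision term, or on a truncated moment ansatz for the elastic kernel [11]. For nonlinear Boltzmann equations with expansion or shear, the mathematical literature on late times provides formal asymptotics [12] and stability near equilibrium or vacuum [13–15]. These works concern non-relativistic gases or isotropic expansion. We know of no proof that a QCD collision kernel leads to Bjorken hydrodynamics from far-from-equilibrium initial conditions, and of no criterion telling which initial conditions do so.

Here we give both. Let $\mathcal E(y)$ be the initial transverse energy carried by gluons with $p_T>y$. We show that the system thermalizes if $\mathcal E(y)$ falls as a power steeper than $y^{-1/3}$, and that the exponent $1/3$ cannot be lowered.

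The exponent has a simple interpretation. By the time $\tau$, a medium with $\hat q\propto1/\tau$ has quenched the gluons with momenta up to $\alpha_s^2\hat q\tau^2\propto\tau$. The energy per unit rapidity left in harder gluons competes with that of the fluid, which falls as $\tau^{-1/3}$. The slow relaxation of hard particles has been studied in [16,17], but we have not seen this threshold stated before.

The proof cannot assume that such a medium exists. It must also exclude that Bose-enhanced merging keeps sending energy to high momenta. In Sect. 2 we state the results and show that the transport coefficients and the anisotropy are controlled by entropy production, of which only a limited amount is available. In Sect. 3 we use this to bound the merging and to prove both results. The quenching mechanism is that of [5,18]. Extracting gradient bounds from entropy production is a known method for the Landau equation [19], and convex test functions are a known tool for three-wave equations [20]. We conclude in Sect. 4.

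Our statements concern the kinetic equation. We do not derive it from QCD, a step examined critically in [21]. We also do not prove that its solutions exist for all times; the results apply to every solution that does.

## 2 Entropy Production in the Expanding Gluon Gas

### 2.1 Kinetic Equation and Results

Let $f(\tau,\mathbf p)\ge0$ be the gluon distribution in a central collision, symmetric around the beam axis and under $p_z\to-p_z$. We write $\mathbf v=\mathbf p/p$, $x=\cos\theta$ and $\sigma=\sin\theta$, where $\theta$ is the angle to the beam. The average over directions is $\langle\dots\rangle$, and $\int_p\equiv\int d^3p/4\pi$. Dropping an overall constant, we define

$$
\epsilon=\int_p p f,\qquad P_L=\int_p p\,x^2f,\qquad I=\int_p f(1+f),\qquad M=2\int_p\frac fp . \tag{1}
$$

The jet quenching parameter and the Debye mass are given by $\hat q=4\lambda I$ and $m_D^2=\mu^2M$, with $\lambda=\alpha_s^2N_c^2L/\pi$ and $\mu^2=2\alpha_sN_c/\pi$. The Coulomb logarithm $L$ is a fixed constant, and $0<\alpha_sN_c\le1$.

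The kinetic equation is [4,5,9]

$$
\partial_\tau f-\frac{p_z}{\tau}\,\partial_{p_z}f=\lambda\,\nabla\cdot\big[I\,\nabla f+M\,\mathbf v\,f(1+f)\big]+C_{in}. \tag{2}
$$

The inelastic term couples parallel momenta $k$, $q$ and $p=k+q$. For a test function $\Phi$,

$$
\int_p\Phi\,C_{in}=\frac12\Big\langle\int_0^\infty\! dk\int_0^\infty\! dq\;w\,(\Phi_k+\Phi_q-\Phi_p)\,(U-V)\Big\rangle, \tag{3}
$$

where $U=f_p(1+f_k)(1+f_q)$, $V=f_kf_q(1+f_p)$, and

$$
w(k,q)=\frac{\alpha_sN_c}{\pi}\,\frac{\Sigma^2}{kqp}\,\sqrt{\frac{\hat q}{kqp/\Sigma+\omega_0}},\qquad \Sigma=k^2+kq+q^2 . \tag{4}
$$

At $\omega_0=0$ this is the Landau–Pomeranchuk–Migdal rate of [5,9]. That rate overestimates soft emission: it gives way to the Bethe–Heitler rate below $m_D^4/\hat q$, and it has no meaning below $m_D$. We have therefore inserted a regulator $\omega_0(\tau)$, which may be any function obeying

$$
m_D\le\omega_0\le m_D+m_D^4/\hat q . \tag{5}
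$$

The lower choice changes the rate of [5,9] appreciably only for momenta of order $m_D$ or less. The upper choice gives Bethe–Heitler scaling for soft gluons.

Below, $\lesssim$ and $\asymp$ denote one- and two-sided inequalities up to constants that depend only on $L$ and on fixed exponents. They are never used for parametric estimates. Besides the symmetry of $w$ we shall need only the following consequences of Eq. (4), with $\kappa=\min(k,q)$:

$$
w\asymp\frac{\lambda\sqrt I\;p^2}{\kappa\,\sqrt{\kappa+\omega_0}},\qquad |\partial_q\ln w|\lesssim\frac1q . \tag{6}
$$

Define the temperature by $\epsilon=\pi^4T^4/15$. The entropy density is $s=\int_p\mathsf s(f)$, where $\mathsf s(f)=(1+f)\ln(1+f)-f\ln f$. We put

$$
E=\tau\epsilon,\qquad S=\tau s,\qquad R=\frac{4\pi^4}{45}\,\tau T^3,\qquad A=\frac13-\frac{P_L}{\epsilon}.
$$

The Bose–Einstein distribution $n_B$ maximizes the entropy at given energy, so $S\le R$. The pressure deficit $A$ is $1/3$ for late-time free streaming and $0$ for ideal hydrodynamics. Collisions conserve energy, which gives

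$$
\frac{dE}{d\tau}=-P_L,\qquad \frac{d\ln R}{d\ln\tau}=\frac34\,A . \tag{7}
$$

Multiplying Eq. (2) by $\ln(1+1/f)$ gives the H-theorem,

$$
\frac{dS}{d\tau}\ge\tau D,\qquad D=D_{el}+D_{in}, \tag{8}
$$

$$
D_{el}=\lambda I\int_p\frac{\big|\nabla f+\frac MI\,\mathbf v\,f(1+f)\big|^2}{f(1+f)},\qquad D_{in}=\frac12\Big\langle\iint dk\,dq\;w\,(U-V)\ln\frac UV\Big\rangle .
$$

By a *solution* we mean one defined for all $\tau\ge\tau_0$, with $0<\epsilon<\infty$ and $I<\infty$. It must be regular enough for Eqs. (7), (8) and the moment equation (21) below to hold. No uniform bound on occupation numbers or anisotropy is assumed.

The equation is scale invariant, so we set $\tau_0=1$. Since $E$ decreases and $S$ increases,

$$
S(1)\le S(\tau)\le R(\tau)\lesssim E(1)^{3/4}\,\tau^{1/4},\qquad E\gtrsim S^{4/3}\,\tau^{-1/3}. \tag{9}
$$

The tail of the initial spectrum is measured by

$$
\mathcal E(y)=\int_{p_T>y}p_T\,f(1,\mathbf p),
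$$

where restricted integrals carry the same measure as $\int_p$. A spectrum $1/k_T^{\,n}$ has $\mathcal E(y)\propto y^{3-n}$.

**Result I.** *Let $a>1/3$, and let $B\ge2$ be such that*

$$
\alpha_sN_c\ge\frac1B,\qquad E(1)\le B,\qquad S(1)\ge\frac1B,\qquad \mathcal E(y)\le B\,y^{-a}\ \ \text{for } y\ge1 .
$$

*For each $0<\gamma<\min(\frac1{16},\,a-\frac13)$ there are constants $c$ and $N$, depending only on $a,\gamma,L$, such that every solution obeys*

$$
\int_\tau^\infty\frac{d\tau'}{\tau'}\,\max(A,0)\le c\,B^N\,\tau^{-\gamma}. \tag{10}
$$

*As $\tau\to\infty$, the product $\tau^{4/3}\epsilon$ tends to a finite positive constant, and*

$$
\frac1\epsilon\int_p p\,\big|f-n_B(p/T)\big|\to0 . \tag{11}
$$

*In particular $P_L/\epsilon\to1/3$.*

**Result II.** *If $\tau^{4/3}\epsilon$ and $m_D$ remain bounded along a solution, then $\mathcal E(y)=O(y^{-1/3})$ as $y\to\infty$.*

### 2.2 Estimate I: Momentum Broadening

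We first show that $\hat q$ is never too small, and that it can be large only at the cost of producing entropy. Let

$$
f_1=\min(f,1),\qquad \nu=\int_pf_1,\qquad J=\int_p\frac{|\nabla f|^2}{f(1+f)},\qquad \ell=1+\ln\frac RS .
$$

Expanding the square in $D_{el}$ and using $\int_p\mathbf v\cdot\nabla f=-M$, we find

$$
D_{el}=\lambda\,(IJ-M^2). \tag{12}
$$

Splitting the integral for $M$ at $p=r$ gives $M/2\le\sqrt{Ir}+I/r$. With $r=I^{1/3}$ and Eq. (5),

$$
M\lesssim I^{2/3},\qquad \omega_0\lesssim I^{1/3}. \tag{13}
$$

Next, the entropy fixes $\nu$ up to a logarithm:

$$
s/\ell\lesssim\nu\le s . \tag{14}
$$

The upper bound holds because $\mathsf s(f)\ge f_1$. For the lower bound we use $\mathsf s(f)\le\eta f-\ln(1-e^{-\eta})$, valid for any $\eta>0$. Let $\xi=p/T$ and $0<\delta\le1/2$.

- Where $f\ge1$, take $\eta=\delta\xi$. The logarithmic term is at most $\ln(1+1/\delta\xi)$. It contributes at most $\nu\ln(1+\delta^{-2})$ from $\xi\ge\delta$, and at most $\delta T^3$ from $\xi<\delta$.
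- Where $f<1$, take $\eta=\delta\xi+4\ln(1/\delta)$. The logarithmic term is at most $2\delta^4e^{-\delta\xi}$, which integrates to $4\delta T^3$.

Altogether $s\lesssim\delta T^3+\nu\ln(1/\delta)$. Taking $\delta$ to be a small multiple of $S/R$ proves Eq. (14).

The function $u=2\,\mathrm{arcsinh}\sqrt f$ obeys $\int_p|\nabla u|^2=J$, $u^2\ge f_1$ and $u\ge\ln f$. Hardy's inequality, $\int_pu^2/p^2\le4J$, therefore gives $\int_pf_1/p^2\le4J$. Hölder's inequality gives $\nu^3\le\epsilon^2\int_pf_1/p^2$ and $\nu^2\le\epsilon\int_pf_1/p$. Hence

$$
J\ge\frac{\nu^3}{4\epsilon^2},\qquad M\ge\frac{2\nu^2}{\epsilon}. \tag{15}
$$

Call a moment of time *quiet* if $IJ\le2M^2$. We claim that

$$
I\lesssim\nu\quad\text{at quiet times},\qquad\quad \lambda IJ\le2D\quad\text{at all other times}. \tag{16}
$$

The second statement follows from Eq. (12). For the first, note that $u\ge8$ wherever $f>e^8$. The Cauchy–Schwarz and Hardy inequalities then give

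$$
2\int_{f>e^8}\frac fp\le2\sqrt I\,\Big(\frac{4J}{64}\Big)^{1/2}=\frac12\sqrt{IJ}\le\frac M{\sqrt2}.
$$

Thus a fixed fraction of $M$ comes from $f\le e^8$, and $M\lesssim\int_pf_1/p\le2\sqrt{\nu J}$. It follows that $M^2\lesssim\nu J\le2\nu M^2/I$, which proves the claim.

At quiet times Eqs. (13) and (16) give $IJ\lesssim\nu^{4/3}\lesssim\epsilon$. So at all times

$$
IJ\lesssim\epsilon+D/\lambda . \tag{17}
$$

In Sect. 3.1 every process that moves energy to high momenta will be bounded by a single broadening rate,

$$
\Gamma=\lambda I\,\Big(1+\sqrt{J/\omega_0}\Big).
$$

At quiet times $J/\omega_0\le2M^{3/2}/(\mu I)\lesssim1/\mu$, so $\Gamma\lesssim\lambda\mu^{-1/2}\nu\lesssim s$. At other times we use $\omega_0\ge\mu\sqrt M$, Eqs. (14)–(16) and $\nu\lesssim\epsilon^{3/4}$ to obtain

$$
\Gamma\le2D\Big(\frac1J+\frac1{\sqrt{J\omega_0}}\Big)\lesssim\frac{D\,\epsilon^2}{\sqrt\mu\;\nu^3}\lesssim\frac{\ell^3E^2}{\sqrt\mu}\,\frac{\tau D}{S^3}.
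$$

By Eq. (8), the integral of $\tau D/S^3$ from $\tau_1$ onward is at most $1/(2S(\tau_1)^2)$. Therefore

$$
\int_{\tau_1}^{\tau_2}\Gamma\,d\tau\lesssim S(\tau_2)\ln\frac{\tau_2}{\tau_1}+\frac{\ell_{\max}^3}{\sqrt\mu}\,\frac{E(\tau_1)^2}{S(\tau_1)^2}, \tag{18}
$$

where $\ell_{\max}$ is the supremum of $\ell$ on the interval.

### 2.3 Estimate II: Angular Dependence

Let $J_\theta=\int_p(\partial_\theta f)^2/[p^2f(1+f)]\le J$. The drag term is radial, so $D_{el}\ge\lambda IJ_\theta$. By the Cauchy–Schwarz inequality,

$$
\int_p\frac{|\partial_\theta f|}{p}\le\sqrt{IJ_\theta}\le\min\Big(\sqrt{IJ},\ \sqrt{D/\lambda}\Big).
$$

We draw two consequences. First, integration by parts gives $\langle(\frac13-x^2)f\rangle=\frac13\langle x\sigma\,\partial_\theta f\rangle$. For any momentum cutoff $K$ we then have

$$
\Big|\int_{p<K}p\,\big(\tfrac13-x^2\big)f\Big|\le\frac{K^2}{6}\sqrt{\frac D\lambda}. \tag{19}
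$$

Second, consider the screening integral along one direction, $G(\theta)=\int_0^\infty dp\,p\,f$. It obeys $\langle G\rangle=M/2\le\frac12\sqrt{IJ}$ and $\langle|G'|\rangle\le\sqrt{IJ}$. Write

$$
G(\theta)-\langle G\rangle=\frac12\int_0^\theta d\theta'\,(1-\cos\theta')\,G'-\frac12\int_\theta^\pi d\theta'\,(1+\cos\theta')\,G' .
$$

In the respective ranges $\sin\theta\,(1\mp\cos\theta')\le2\sin\theta'$. Hence $\sigma|G-\langle G\rangle|\le2\langle|G'|\rangle$, and

$$
\sigma\,G(\theta)\le3\sqrt{IJ}. \tag{20}
$$

To summarize, anisotropy of the soft gluons produces entropy, by Eq. (19). So does a concentration of gluons around any direction away from the beam axis, by Eqs. (20) and (17). The latter fact is what limits collinear merging.

## 3 Perturbative Jet Quenching and Thermalization

### 3.1 Energy Balance of Hard Gluons

To measure the transverse energy above a scale $y$ we use the convex function

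$$
\Phi_y(r)=\begin{cases}0,&r\le y,\\ (r-y)^2/2y,&y\le r\le2y,\\ r-3y/2,&r\ge2y,\end{cases}\qquad\quad E_y(\tau)=\tau\int_p\Phi_y(p_T)\,f .
$$

Clearly $E_y\le E$ and $\frac12\mathcal E(3y)\le E_y(1)\le\mathcal E(y)$. Longitudinal expansion leaves $p_T$ unchanged, so $E_y$ evolves only through collisions. We will show that

$$
\frac1\tau\frac{dE_y}{d\tau}=-X_y^{split}-X_y^{drag}+X_y^{rest},\qquad |X_y^{rest}|\lesssim\frac{\Gamma\,\epsilon}{y^2}, \tag{21}
$$

where $X_y^{split}$ and $X_y^{drag}$ are non-negative.

The elastic term in Eq. (2) contributes

$$
\lambda I\int_pf\,\Big(\Phi_y''+\frac{\Phi_y'}{p_T}\Big)-X_y^{drag},\qquad X_y^{drag}=\lambda M\int_p\sigma\,\Phi_y'\,f(1+f).
$$

The bracket in the first integral is at most $2/y$ and vanishes for $p<y$. This term is thus at most $2\lambda I\epsilon/y^2$, and we include it in $X_y^{rest}$.

For the inelastic term put $\delta\Phi=\Phi_y(\sigma p)-\Phi_y(\sigma k)-\Phi_y(\sigma q)$ and $W(k,q)=w\,\delta\Phi$. The function $r-\Phi_y(r)$ is concave, non-decreasing and at most $\min(r,3y/2)$. Also $\Phi_y''(r)\le2/r$. Consequently

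$$
0\le\delta\Phi\le\min\big(\sigma\kappa,\tfrac32y\big),\qquad |\partial_q\,\delta\Phi|\le\frac{2\sigma k}{q}, \tag{22}
$$

and $\delta\Phi=0$ unless $\sigma p>y$.

Now insert $U-V=f_p(1+f_k+f_q)-f_kf_q$ in Eq. (3). Using the $k\leftrightarrow q$ symmetry and shifting $q\to q-k$ in the stimulated emission term, we get

$$
\int_p\Phi_y\,C_{in}=-X_y^{split}+\Big\langle\iint_{k<q}dk\,dq\,\big[W(k,q)-W(k,q-k)\big]f_kf_q\Big\rangle, \tag{23}
$$

$$
X_y^{split}=\frac12\Big\langle\int_0^\infty dp\,f_p\int_0^pdk\,W(k,p-k)\Big\rangle .
$$

The square bracket is the difference between absorption and stimulated emission. We claim that

$$
|W(k,q)-W(k,q-k)|\lesssim\lambda\sqrt{I/\omega_0}\;\sigma\,k\,q\qquad(k<q). \tag{24}
$$

By Eqs. (6) and (22), each of the two terms is $\lesssim\lambda\sqrt{I/\omega_0}\,\sigma q^2$. This settles the case $k\ge q/4$. For $k<q/4$, the same equations give $|\partial_{q'}W(k,q')|\lesssim\lambda\sqrt{I/\omega_0}\,\sigma q$ on $q-k\le q'\le q$. Integrating over $q'$ proves Eq. (24).

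(If the two terms diverge separately as $k\to0$, one performs the shift with a cutoff $\kappa>\eta$. The cutoff unpairs them only where $q-k<\eta<k$. There $k>q/2$, so Eq. (24) holds uniformly in $\eta$ and the cutoff can be removed.)

The bracket vanishes unless $q>y/2$, so we may multiply the right side of Eq. (24) by $4q^2/y^2$. With Eq. (20), the last term of Eq. (23) is then bounded in absolute value by a constant times

$$
\frac{\lambda}{y^2}\sqrt{\frac I{\omega_0}}\;\Big\langle\sigma\,G(\theta)\int_0^\infty dq\,q^3f_q\Big\rangle\le3\lambda I\sqrt{\frac J{\omega_0}}\;\frac{\epsilon}{y^2}.
$$

This completes the proof of Eq. (21).

We also need a lower bound on the splitting term. Keep only $\sigma\ge1/2$, $p\ge6y$ and $y/2\le\sigma k\le y$. In this region $\kappa=k\le2y$ and $\delta\Phi=\sigma k$, so Eq. (6) gives

$$
\int dk\,W\gtrsim\lambda\,y\,p^2\sqrt{\frac{I}{y+\omega_0}} .
$$

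By Eq. (13), $I/(y+\omega_0)\gtrsim\min(I/y,\,I^{2/3})$. Since $I\ge\nu$ and $\nu\lesssim T^3$, this is $\gtrsim\nu/y$ when $y\ge T$. Hence

$$
X_y^{split}\gtrsim\lambda\sqrt{\nu y}\int_{\sigma\ge1/2,\ p\ge6y}f\qquad(y\ge T). \tag{25}
$$

### 3.2 Onset of Bjorken Scaling

We now assume the hypotheses of Result I. Lowering $a$ if necessary, we may take $a<1/2$ without changing the allowed range of $\gamma$. The sign $\preceq$ will denote an inequality up to a constant times a fixed power of $B\ln(2\tau)$.

By Eq. (9), $\ell\preceq1$. Eq. (18) then gives $\int_1^\tau\Gamma\,d\tau'\preceq S(\tau)$. Dropping the two loss terms in Eq. (21), we obtain

$$
E_y(\tau)\preceq y^{-a}+S(\tau)\,y^{-2}\qquad(y\ge1). \tag{26}
$$

Fix a time window $t\le\tau\le2t$, and write $\overline F=\int_t^{2t}F\,d\tau/\tau$. Since $0\le P_L\le\epsilon$, the quantities $E$, $T$ and $R$ change by at most a factor of two in the window. In the bounds below $E,T,R,S$ are taken at time $t$, and $\ell$ stands for its supremum in the window.

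We separate soft from hard gluons at $K=\Lambda T(t)$, with $\Lambda\ge6$. Let $A_s$ be the contribution of $p<K$ to $A$. Let $h$ and $h'$ be the fractions of the energy carried by gluons with $p>K$ and with $x^2\le1/2$ or $x^2>1/2$, respectively. Then

$$
A\le A_s+\tfrac13h-\tfrac16h' . \tag{27}
$$

*Soft gluons.* Eq. (8) gives $\int_t^{2t}\tau D\,d\tau\le S(2t)\lesssim R$. By the Cauchy–Schwarz inequality, $\overline{\sqrt D}\lesssim\sqrt R/t$. Using Eq. (19) and $T^3\asymp R/t$, we find

$$
\overline{|A_s|}\lesssim\frac{\Lambda^2}{\sqrt\lambda\;R^{1/6}\,t^{1/3}}\preceq\Lambda^2\,t^{-1/3}. \tag{28}
$$

*Hard gluons.* Introduce the scales $y_j=2^jK/6$, with $j\ge0$ and $y_j\le t$. For each momentum $K<p\le6t$ there is a $j$ with $6y_j\le p<12y_j$. For $p>6t$ and $\sigma\ge1/2$ we have $p\le4\Phi_t(p_T)$. Eq. (25) therefore implies

$$
\epsilon\,h\lesssim\frac1{\lambda\sqrt\nu}\sum_j\sqrt{y_j}\;X_{y_j}^{split}+\frac{E_t(\tau)}{\tau}.
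$$

Because $E_y(2t)\ge0$, Eq. (21) limits the total amount of splitting in the window:

$$
\int_t^{2t}\tau\,X_y^{split}\,d\tau\lesssim E_y(t)+\frac E{y^2}\int_t^{2t}\Gamma\,d\tau .
$$

We combine these two inequalities, using $\nu\gtrsim S/(t\ell)$ and $\sum_jy_j^{-3/2}\lesssim K^{-3/2}$. The result is

$$
\overline h\lesssim\Lambda^{-3/2}Z(t)+r(t), \tag{29}
$$

$$
Z=\frac1\lambda\sqrt{\frac{\ell}{RS}}\int_t^{2t}\Gamma\,d\tau,\qquad r=\frac1{\lambda E}\sqrt{\frac{\ell}{tS}}\,\sum_j\sqrt{y_j}\,E_{y_j}(t)+\frac1E\sup_{t\le\tau\le2t}E_t(\tau).
$$

Eq. (18) gives $\int_t^{2t}\Gamma\,d\tau\preceq R$, so $Z\preceq\sqrt R\preceq t^{1/8}$.

In $r$, the scales $y_j\le1$ contribute $\lesssim E$ to the sum. By Eq. (26), the scales $1<y_j\le t$ contribute $\preceq t^{1/2-a}+S$, and the supremum is $\preceq t^{-a}$. With $E\gtrsim S^{4/3}t^{-1/3}$ from Eq. (9), we get

$$
r\preceq t^{-1/2}+t^{1/3-a}+t^{-1/6}\preceq t^{1/3-a}. \tag{30}
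$$

This is where the condition $a>1/3$ enters.

Choose $\Lambda=6\,t^{1/8}$. Eqs. (27)–(30) give

$$
\overline{\max(A,0)}\preceq t^{-1/12}+t^{-1/16}+t^{1/3-a}.
$$

Summing over the windows $t=\tau,2\tau,4\tau,\dots$ and absorbing the logarithms into the exponent proves Eq. (10).

By Eq. (7), the function $\ln R-\frac34\int_1^\tau\max(A,0)\,d\tau'/\tau'$ does not increase. It is bounded below, by Eq. (10) and $R\ge S(1)$. Hence $R$ tends to a finite limit $R_\infty\ge S(1)>0$. Since $\tau^{4/3}\epsilon\propto R^{4/3}$, this is Bjorken scaling.

### 3.3 Approach to the Thermal Distribution

It remains to prove Eq. (11). The entropy increases to a limit $S_\infty\le R_\infty$, and we first show that $S_\infty=R_\infty$. Constants in this subsection may depend on the solution.

We now know that $R$ and $\ell$ are bounded, so $Z(t)$ is bounded by Eq. (18). Return to Eqs. (27)–(30), this time keeping $\Lambda$ fixed as $t\to\infty$. Then

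$$
\overline{|A_s|}\to0,\qquad \overline A=\frac43\ln\frac{R(2t)}{R(t)}\to0,\qquad \limsup_{t\to\infty}\overline h\le\text{const}\cdot\Lambda^{-3/2}.
$$

Eq. (27) shows that $\limsup\overline{h'}\le2\limsup\overline h$. Also $\overline{D/T^4}=O(t^{-2/3})$, by Eq. (8).

Given $0<\delta<1$, we can therefore choose $\Lambda$ and times $\tau_i\to\infty$ with two properties. The ratio $D/T^4$ tends to zero along them, and at least a fraction $1-\delta$ of the energy lies at $p\le2\Lambda T(\tau_i)$. Let $f_i$ be the distribution at $\tau_i$, with momenta measured in units of $T(\tau_i)$.

By Eqs. (14) and (15), the quantities $\nu$, $I$, $J$ and $M$ of $f_i$ are bounded away from zero. Since $D\to0$, Eq. (16) shows that $\tau_i$ is quiet for large $i$. Then $I$, $M$ and $\omega_0$ are also bounded above. Passing to a subsequence, $\beta_i=M/I$ tends to some $\beta\in(0,\infty)$.

The function $g_i=f_i/(1+f_i)$ lies between $0$ and $1$, and it obeys

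$$
\int_p|\nabla g_i+\beta_i\mathbf v\,g_i|^2\le\frac{D_{el}}{\lambda I}\to0 .
$$

So the gradient of $e^{\beta_ip}g_i$ tends to zero in $L^2$ on every ball. By the Poincaré inequality, a further subsequence satisfies $g_i\to\zeta e^{-\beta p}$ almost everywhere, with a constant $0\le\zeta\le1$.

As $I$ is bounded, the $f_i$ are bounded in $L^2$, and so they converge in $L^1$ on every ball. The limit thus carries at least a fraction $1-\delta$ of the energy, which requires $\zeta>0$.

The inelastic processes fix $\zeta$. Indeed $U/V=g_p/(g_kg_q)\to1/\zeta$, while $w$ stays bounded below on compact sets of $k,q>0$. Since $D_{in}\to0$, Fatou's lemma forces $\zeta=1$.

The limit is therefore $n_B(\beta p)$, with $\beta^{-4}\ge1-\delta$. Applying Fatou's lemma to the entropy gives

$$
S_\infty/R_\infty\ge\beta^{-3}\ge(1-\delta)^{3/4}.
$$

As $\delta$ is arbitrary, $S_\infty=R_\infty$.

Finally, $f$ and $n_B(p/T)$ have equal energies, and $\mathsf s'(n_B)=p/T$. In units of $T$,

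$$
\frac{R-S}{\tau T^3}=\int_p\big[\mathsf s(n_B)+\mathsf s'(n_B)(f-n_B)-\mathsf s(f)\big].
$$

The left side tends to zero as $\tau\to\infty$. The integrand is a non-negative, strictly convex function of $f$ that vanishes only at $f=n_B$. Hence every sequence of times going to infinity has a subsequence on which $f\to n_B$ almost everywhere. Since the energies are equal, Scheffé's lemma gives Eq. (11). This completes the proof of Result I.

### 3.4 Spectra That Never Reach Bjorken Scaling

To prove Result II we need upper bounds on the two loss terms in Eq. (21).

For splitting, Eq. (6) gives $w\lesssim\lambda\sqrt I\,p^2\kappa^{-3/2}$. With Eq. (22), $\int dk\,W\lesssim\lambda p^2\sqrt{Iy}$. Only $p>y$ contributes, so

$$
X_y^{split}\lesssim\lambda\,\epsilon\,\sqrt{I/y}. \tag{31}
$$

For the drag we must control the Bose factor. At any point with $p_T>y$, the function $f$ is at most $\int dp_z\,|\partial_{p_z}f|$, and also at most $\int_y^\infty dp_T\,|\partial_{p_T}f|$. The first bound depends only on $p_T$ and the second only on $p_z$. Integrating their product with the measure $\frac12p_T\,dp_T\,dp_z$ gives

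$$
\int_{p_T>y}f^2\le\frac2y\Big(\int_p|\nabla f|\Big)^2\le\frac{2IJ}{y}.
$$

Together with Eq. (17), this yields

$$
X_y^{drag}\lesssim\frac My\,(\lambda\epsilon+D). \tag{32}
$$

Suppose now that $\tau^{4/3}\epsilon$ and $M$ are bounded. Then $E=O(\tau^{-1/3})$, and $R$, $S$ and $\ell$ are bounded. Eq. (8) gives $\int_1^\infty\tau D\,d\tau<\infty$. Eq. (18) gives $\int_t^{2t}\Gamma\,d\tau=O(1)$. Since $\lambda I\le\Gamma$, it follows that $\int_t^{2t}\sqrt I\,d\tau=O(\sqrt t)$.

Integrate Eq. (21) from $\tau=1$ to $\tau=y$, summing over windows $[t,2t]$. Eqs. (31), (32) and (21) give

$$
\int_1^y\tau X_y^{split}\,d\tau=O\big(y^{-1/2}\,y^{1/6}\big),\qquad
\int_1^y\tau X_y^{drag}\,d\tau=O\big(y^{-1}\,y^{2/3}\big),\qquad
\int_1^y\tau\,|X_y^{rest}|\,d\tau=O\big(y^{-2}\big).
$$

The energy remaining at the end is $E_y(y)\le E(y)=O(y^{-1/3})$. Adding the four contributions, we obtain

$$
\tfrac12\,\mathcal E(3y)\le E_y(1)=O(y^{-1/3}),
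$$

which is Result II.

## 4 Conclusions

We have found the critical exponent separating the power-law spectra that lead to Bjorken hydrodynamics from those that do not. A spectrum $1/k_T^{\,n}$ with $n>10/3$ thermalizes at arbitrarily small nonzero coupling. A spectrum with $3<n<10/3$ has finite energy, yet either $\tau^{4/3}\epsilon$ or the Debye mass is unbounded in time, so the system never settles into a Bjorken plasma.

The lowest-order gluon spectrum in the saturation framework, which is the one used in [3], falls as $\ln k_T/k_T^4$. It satisfies the tail condition of Result I for any $a<1$. For $\tau_0\sim1/Q_s$ and occupation numbers of order $1/\alpha_s$ at momenta of order $Q_s$, one may take $B\sim1/\alpha_s$. Eqs. (7) and (10) then show that, for any $\delta>0$,

$$
\epsilon(\tau')\le e^{\delta}\,\epsilon(\tau)\Big(\frac{\tau}{\tau'}\Big)^{4/3}\qquad\text{whenever}\qquad \tau'\ge\tau\ge\frac{\text{const}}{Q_s}\,\big(\delta\,\alpha_s^{N}\big)^{-1/\gamma}.
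$$

Free streaming thus ends within a time polynomial in $1/\alpha_s$. A coupling-dependent exponent such as $1+\Delta e^{-c/\alpha_s}$ is excluded.

This also shows what becomes of the two arguments of [3] in kinetic theory. The plasma indeed never decouples during one-dimensional expansion, but Eq. (2) sums arbitrarily many collisions and its solutions need not end in free streaming. The two zero-coupling limits differ because $\alpha_s\to0$ does not commute with $\tau\to\infty$.

Several questions remain open. The power $N/\gamma$ produced by our proof is much larger than the bottom-up value $13/5$, and we have obtained no rate for the convergence in Eq. (11). The proof does not cover $\omega_0=0$. Quarks, running of the coupling, large-angle scattering and plasma instabilities lie outside Eq. (2). Whether thermalization is complete before a real nucleus begins to expand transversely is a quantitative question that these asymptotic results do not decide.
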